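# Return to a rare attractor in a noisy Hodgkin–Huxley-type model: recurrence and a noise-independent exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the modified Sherman model with voltage noise show escape from the silent state and no return. We prove that the return occurs almost surely, but that its mean time is infinite and the model has no stationary distribution. For weak noise $D$ and a large slow time constant $\tau_S$, the logarithm of the typical return time is $O(1/D+\tau_S)$. If moreover $D\tau_S\to\infty$, the probability of return decays exponentially in $\tau_S$, while escape takes subexponential time. We find the exact exponent, which does not depend on $D$. It is positive at the published channel parameters.

## 1. Introduction

Many models of excitable cells have several attractors, and noise decides which of them is observed. An attractor is called *hidden* if its basin avoids a neighbourhood of every equilibrium, and *rare* if its basin is small [1]. Stankevich and Mosekilde [2] added a potassium current to Sherman's beta-cell model [3] and found numerically that hidden bursting coexists with a rare silent state.

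Stankevich [4] added white noise to the voltage equation. The simulated cell left the silent state and never came back. The conclusion was that switching cannot be observed, partly because the attractors are separated in a slow variable which receives no noise. The numerical study was continued in [5].

Rigorous results on neurons with degenerate noise point the other way. Positive recurrence is known for a stochastic Hodgkin–Huxley system [6] and for a bistable FitzHugh–Nagumo neuron [7], whose barriers are also computed numerically in [7]. For slow–fast systems, Grafke and Vanden-Eijnden [8] showed that minimum action paths exploit the slow manifold, including its unstable part. Börner et al. [9] showed numerically that the divergence term of the Onsager–Machlup action alters these paths at finite noise. The principle that staying near a hyperbolic set costs its expansion rate goes back to Kifer [10], for nondegenerate noise. These works do not give transition probabilities when a degenerate noise and the ratio of time scales vanish together.

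Here we obtain such a law for the model of [4]. In Sect. 2 we show that an interval of the slow variable carries no spiking orbit, and deduce that a hidden attractor exists for large $\tau_S$. In Sect. 3 we add noise and prove the results stated in the abstract. No simulation is used. The numbers below are values of elementary functions and bounds derived from them.

## 2. Object of study: the modified Sherman model

We measure time in units of $\tau=0.02$ s and put $\varepsilon=\tau/\tau_S$, $\delta=D\tau$, $U=V+75$. The model for $X=(V,n,S)\in\mathbb R\times[0,1]^2$ is

$$dV=b\,dt+\sqrt{2\delta}\,dB_t,\qquad \dot n=\sigma(n_\infty(V)-n),\qquad \dot S=\varepsilon h, \tag{1}$$

$$b=3.6\,m_\infty(V)(25-V)-\big(10n+4S+0.2\,p_\infty(V)\big)U,\qquad h=S_\infty(V)-S .$$

Here $B$ is Brownian motion, $\sigma=0.93$, $p_\infty=1/(2\cosh(V+47))$, and

$$m_\infty=\frac1{1+e^{-(V+20)/12}},\quad n_\infty=\frac1{1+e^{-(V+16)/5.6}},\quad S_\infty=\frac1{1+e^{-(V+35)/10}} .$$

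These are the parameters of [4]. Its table prints $V_n=16$, but its equilibrium corresponds to $V_n=-16$, which we use.

In this section $\delta=0$. The *fast flow at level $S$* is the planar system $\dot z=f(z,S)$ for $z=(V,n)$ with $S$ frozen. Its equilibria and cycles lie in $-75<V\le25$. The *drift* of an equilibrium or cycle is the time average of $h$ on it.

### 2.1. The fast flow

Set

$$F_0=3.6\,m_\infty\frac{100-U}{U},\quad F=F_0-0.2p_\infty,\quad Y=F-10n_\infty,\quad \Phi=\sigma\ln U-F-c_0,$$

where $c_0$ makes $\Phi(-32)=0$. In the variables $u=\ln U$ and $w=\sigma u-10n-4S-c_0$, the fast flow has Liénard form:

$$\dot u=w-\Phi,\qquad \dot w=\sigma(Y-4S). \tag{2}$$

Its equilibria satisfy $Y=4S$ and have trace $-U\Phi'$ and determinant $-\sigma UY'$. Primes denote derivatives in $V$.

The function $\rho=F_0'/F_0=(1-m_\infty)/12-1/U-1/(100-U)$ is concave on $(-75,-24]$, because each term of $\rho'$ decreases. On $[-55,-24]$, the endpoint values and the tangent at $-43$ give $0<\rho<0.027$ and $|\rho'|<0.00201$. Hence $F_0<1.444$ and $|F_0''|<0.004$ there, so

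$$|F''|\le0.004+0.2p_\infty,\qquad |Y''|\le0.004+0.2p_\infty+\tfrac13n_\infty,\qquad \Phi''=-\sigma U^{-2}-F''. \tag{3}$$

Table 1 lists $Y$ and $\Phi$ at a set of nodes. A *cell* is the interval between adjacent nodes. If $|g''|\le M$ on a cell $[\alpha,\beta]$, then $g$ differs from its chord by at most $M(V-\alpha)(\beta-V)/2$, and $g'$ differs from the slope of the chord by at most $M(\beta-\alpha)/2$. "By the table" refers to this rule, or its one-sided version, together with (3).

**Table 1.** All columns except $V$ are in units of $10^{-5}$. The values of $Y$ and $\Phi$ are correct to one unit. The last four columns are explained in Lemma 1, and the last three refer to the cell on the right of the node.

| $V$ | $Y$ | $\Phi$ | $\hat A$ | $c$ | $e^\to$ | $e^\leftarrow$ |
|---|---|---|---|---|---|---|
| −55 | 72973 | −16764 | | | | |
| −54 | 74083 | −13521 | | | | |
| −53 | 75294 | −10626 | | | | |
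| −52 | 76555 | −8017 | | | | |
| −51 | 77757 | −5574 | | | | |
| −50 | 78631 | −3028 | −618 | −3030 | | 3230 |
| −49 | 78517 | 284 | −296 | 280 | | 4483 |
| −48.5 | 77712 | 2605 | −156 | 2600 | | 5506 |
| −48 | 76274 | 5501 | −57 | 5490 | | 6942 |
| −47.5 | 74680 | 8496 | −12 | 8490 | | 8613 |
| −47 | 74338 | 10178 | 0 | 9450 | 5 | 9186 |
| −46.5 | 76255 | 9542 | 37 | 7590 | 105 | 8092 |
| −46 | 79419 | 7597 | 156 | 5750 | 318 | 7071 |
| −45.5 | 82411 | 5759 | 370 | 4500 | 535 | 6407 |
| −45 | 84748 | 4508 | 664 | 3350 | 795 | 5811 |
| −44 | 87830 | 3388 | 1403 | 2970 | 907 | 5610 |
| −43 | 89742 | 3131 | 2266 | 2970 | 907 | 5610 |
| −42 | 91077 | 3110 | 3195 | 2970 | 907 | 5610 |
| −41 | 92027 | 3092 | 4161 | 2970 | 907 | 5610 |
| −40 | 92620 | 3000 | 5140 | 2810 | 984 | 5507 |
| −39 | 92812 | 2816 | 6112 | 2540 | 1126 | 5326 |
| −38 | 92527 | 2546 | 7056 | 2190 | 1324 | 5083 |
| −37 | 91667 | 2201 | 7946 | 1790 | 1566 | 4799 |
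| −36 | 90116 | 1799 | 8755 | 1350 | 1847 | 4480 |
| −35 | 87739 | 1358 | 9451 | 890 | 2154 | 4143 |
| −34 | 84383 | 897 | 9999 | 430 | 2472 | 3803 |
| −33 | 79877 | 438 | 10357 | $c_+$ | 2756 | 3507 |
| −32 | 74028 | 0 | 10481 | $c_+$ | 2756 | 3507 |
| −31 | 66624 | −395 | 10319 | −390 | 3035 | 3223 |
| −30 | 57436 | −725 | 9814 | −720 | 3269 | 2990 |
| −29 | 46218 | −969 | 8903 | −950 | 3427 | 2835 |
| −28 | 32718 | −1105 | 7518 | −950 | 3427 | 2835 |
| −27 | 16681 | −1113 | 5585 | −950 | 3427 | 2835 |
| −26 | −2137 | −973 | 3023 | −660 | 3275 | 2982 |
| −25 | −23952 | −665 | −250 | −440 | 3193 | 3062 |
| −24.5 | −36041 | −443 | −2177 | −170 | 3127 | 3127 |
| −24 | −48940 | −172 | −4314 | | | |

**The depolarized branch.** By the table, $Y'<0$ on $[-33,-24]$. Also $Y<0$ for $V\ge-24$, since $F_0<1.8<10n_\infty$ on $[-24,-20]$ and $F_0<3<10n_\infty$ beyond. So for $0\le S\le0.199$ there is exactly one fast equilibrium $z_+(S)$ with voltage $V_+(S)>-33$. Its determinant is positive and its drift exceeds $0.3$. We define

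$$\lambda(S)=(V_++75)F'(V_+)-\sigma,\qquad q(S)=\frac{\max\{\lambda(S),0\}}{S_\infty(V_+)-S}. \tag{4}$$

Thus $\lambda$ is the trace at $z_+$. On $[-33,-27.8]$ the function $UF_0\rho$ is log-concave and exceeds $0.95$ at both ends, and $F'\ge F_0\rho$. Hence $\Phi'<0$ there. Since $Y(-27.8)<0.298$, the point $z_+$ is a source for $S\ge0.0745$.

**The silent branch.** Put

$$S_*=\tfrac14\min_{[-50,-33]}Y .$$

By the table, the minimum is attained at a point $V_*\in[-47.5,-47]$, and

$$0.7415<4S_*\le Y(-47.15)<0.7422 .$$

The table also gives $\Phi'>0$ on $[-50,-47]$ and $Y'<0$ on $[-49.1,-47.5]$. On $[-47.5,-47]$ we have $-0.2p_\infty''>0.05$, so $Y''>0$. Therefore $Y'<0$ on $[-49.1,V_*)$, and the fast equilibria there are exponentially stable.

The equilibria of (1) solve $Y=4S_\infty$. On $(-75,-55]$ we have $F_0\ge14.4m_\infty\ge4.8S_\infty$ and $F_0-Y<0.01<0.8S_\infty$, so there is no root. By the table there is none on $[-55,-50]$ or for $V\ge-49$. On $[-50,-49]$ we have $Y'<0.02<4S_\infty'$, and $Y(-49.1)>0.785>4S_\infty(-49.1)$. So there is exactly one equilibrium $(V_0,n_0,S_0)$, with $-49.1<V_0<-49$ and $0.196<S_0<0.198$.

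For small $\varepsilon$ it is asymptotically stable. Two eigenvalues are close to the fast ones, and the third is $-\varepsilon(1-4S_\infty'/Y')+o(\varepsilon)<0$. Moreover, each level in $(S_*,S_0)$ has a stable fast equilibrium with voltage in $(V_0,V_*)$, and its drift is positive.

### 2.2. A gap without spiking

Call a level $S<S_*$ *blocked* if $\lambda(S)>0$ and all equilibria and cycles other than $z_+$ have negative drift. Let $S_c\ge0$ be the smallest number such that all levels in $(S_c,S_*)$ are blocked.

**Lemma 1.** $S_c\le0.18525<S_*$. Consequently

$$\Lambda:=\int_{S_c}^{S_*}q(S)\,dS>0 .$$

*Proof.* Let $0.741\le4S<4S_*$. Then $Y>4S$ on $[-50,V_+)$, and $h<0$ for $V\le-50$. So all equilibria except $z_+$ have negative drift. By (2), $Y<4S$ at the rightmost point of a cycle and $Y>4S$ at its leftmost point. It remains to exclude a cycle with $\max V>V_+$.

*Step 1: a monotone quantity.* Let $A(V)=2\sigma\int_{-47}^V(Y-4S)U^{-1}dV$. For a constant $c$, the function $H=(w-c)^2-A$ satisfies

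$$\dot H=2\sigma(Y-4S)(\Phi-c). \tag{5}$$

In each cell take $c$ from Table 1, with $c_+=\Phi(V_+)\in[0,0.0003]$. By the table, $\Phi\ge c$ to the left of $V_+$ and $\Phi\le c$ to its right. So $H$ is nondecreasing within each cell.

The column $\hat A$ contains the trapezoidal sums for $A$ with $4S$ replaced by $0.7416$. A cell of length $l$ contributes an error of at most

$$2\sigma\left[\frac{l^3}{12}\Big(\frac MU+0.0003\Big)+\frac{0.0006\,l}{U}\right].$$

Here $U$ is taken at the left end, $M$ is the maximum of the bound (3) for $|Y''|$, and $0.0003$ bounds $2|Y'|U^{-2}+2|Y-0.7416|U^{-3}$. Summing gives, at every node,

$$A^-\le A\le A^+,\qquad A^\pm=\hat A\pm22\cdot10^{-5}\,|V+47| .$$

*Step 2: crossing a node.* Let $d$ be the value of $c$ on the left of a node minus its value on the right. Suppose the orbit crosses rightwards with $w>c$, or leftwards with $w<c$. In both cases $|w-c|$ is replaced by $|w-c|+d$, provided this is positive. Thus $H\ge e$ before the crossing implies

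$$H\ge e+2d\sqrt{e+A^\mp}+d^2 \tag{6}$$

after it, with $A^-$ if $d\ge0$ and $A^+$ if $d<0$. At $-33$ and $-31$ we use $d\ge0.004$ and $d\ge0.0039$.

Read $e^\to$ downwards and $e^\leftarrow$ upwards. Each entry is at most the right side of (6) evaluated at the preceding entry. In every cell $e+A^->0$ at both ends, and at every crossing $\sqrt{e+A^-}+d>0$. Since $A$ takes its minimum over a cell at an end, $w-c$ keeps its sign along each pass.

The rightward pass cannot turn before the last cell: to the left of $V_+$ we have $Y>4S$, and from $V_+$ on we have $w>c\ge\Phi$. For the symmetric reason, the leftward pass cannot turn before $-50$.

*Step 3: following the cycle.* We claim that the cycle crosses $-24.5$ leftwards, leaving the last cell with $H\ge0.03127$.

- If $\max V>-24$, it re-enters the last cell with $H\ge-A^+(-24)=0.03808$.
- If $\max V\le-24$ and $\min V\le-47$, it leaves $-47$ with $w\ge\Phi(-47)$. Then $H\ge5\cdot10^{-5}$, and the column $e^\to$ gives the claim.
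- It cannot lie in $[-47,-24]$, because there (5) with the single constant $c_+$ is nonnegative and vanishes only at $V_+$.

The column $e^\leftarrow$ now shows that the cycle arrives at $V=-50$ with

$$w\le-0.0303-\sqrt{0.03230-0.00684}<-0.1898 .$$

Let $\ell=-0.137-0.3\ln(U/21)$, so that $\ell(-50)>-0.1894$. On the curve $w=\ell$,

$$\frac d{dt}(w-\ell)\le-R,\qquad R=0.3(\Phi-\ell)-\sigma(Y-0.741).$$

At $V=-54,\dots,-50$, the function $R$ exceeds $60,220,230,230,550$ units, and $R''\le1.23M$ on each cell. So $R>0$ on $[-54,-50]$. By the table, $\ell<\Phi$ there too. The cycle therefore stays below $\ell$ and moves left to $-54$.

It cannot turn in $[-55,-54]$, where $Y<0.741$. But $F(-55)<0.7392$, so $b<0$ on the whole line $V=-55$. No cycle can meet this line, a contradiction. ∎

### 2.3. The hidden attractor

We need two auxiliary functions.

**Lemma 2.** (i) Let $\theta(S)$ be smooth with $0<\theta<\lambda$ on a compact interval. There is a positive definite quadratic form $W$ in $z-z_+(S)$, smooth in $S$, such that $W_{VV}=\theta$ and, near $z_+$,

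$$f\cdot\nabla_zW-W_V^2\ge\gamma|z-z_+|^2\quad\text{for some }\gamma>0 .$$

(ii) Let $Z$ be compact and forward invariant for the fast flow at some level. If all equilibria and cycles in $Z$ have negative drift, there is a smooth $\Psi$ with $f\cdot\nabla\Psi+h<0$ on $Z$. The same holds with both signs reversed.

*Proof.* (i) Put $\zeta=(n-n_\infty(V_+))/n_\infty'(V_+)$ and $y=V-V_+-\zeta$. The linearized flow is $\dot\zeta=\sigma y$, $\dot y=\lambda y-\omega\zeta$, with $\omega>0$. Take

$$W=\theta\Big(\frac{y^2}2+\frac{\omega\zeta^2}{2\sigma}-\mu y\zeta\Big).$$

The quadratic part of $f\cdot\nabla_zW-W_V^2$ is

$$\theta\big[(\lambda-\theta-\mu\sigma)y^2+\mu(2\theta-\lambda)y\zeta+(\mu\omega-\theta\mu^2)\zeta^2\big].$$

Both forms are positive definite for small $\mu>0$.

(ii) By the Poincaré recurrence and Poincaré–Bendixson theorems, every ergodic measure on $Z$ is carried by an equilibrium or a cycle. So every invariant measure gives $h$ a negative mean. By compactness there is $t$ such that $t^{-1}\int_0^th(z_r)\,dr<0$ for all starting points in $Z$. The function $\Psi=\int_0^t(1-r/t)h(z_r)\,dr$ makes $f\cdot\nabla\Psi+h$ equal to this average. ∎

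**Proposition.** Fix $s_2\in(\max\{S_c,0.18\},S_*)$. For all small $\varepsilon$, the noiseless model has a hidden attracting set in $\{0.075-O(\varepsilon)\le S\le s_2+O(\varepsilon)\}$.

*Proof.* We first show that all drifts at level $s_1=0.075$ are positive. By (2), $Y$ has mean $0.3$ on every equilibrium or cycle. So it suffices to prove $S_\infty+0.08Y>0.099$ on $(-75,25]$.

- On $(-75,-55]$ we have $\rho'>0$, so $S_\infty+0.08F_0$ is convex. At $-67$ its value exceeds $0.1038$ and its slope lies in $(0,0.0003)$. It therefore exceeds $0.101$, while $F_0-Y<0.01$.
- On $[-55,-27]$ we have $Y>0$ and $S_\infty>0.11$.
- On $[-27,25]$ use $Y>-10n_\infty-0.001$, $n_\infty<S_\infty+0.02$ and $S_\infty>0.68$.

Take $W$ from Lemma 2(i) on a neighbourhood of $[s_1,s_2]$, and a small $w_0>0$. At levels $s_1$ and $s_2$, apply Lemma 2(ii) to $\{|V|\le100,\ W\ge w_0/2\}$ to get $\Psi_1$ and $\Psi_2$. For small $\varepsilon$ the vector field points strictly inwards on every face of

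$$\{|V|\le100,\quad W\ge w_0,\quad S+\varepsilon\Psi_1\ge s_1,\quad S+\varepsilon\Psi_2\le s_2\}.$$

This region therefore contains an attracting set. The only equilibrium is asymptotically stable and lies outside the region, so the set is hidden. ∎

## 3. The bistable model with noise

Fix a radius $r_0\in(0,0.005]$. The *return time* $T$ is the hitting time of the open $r_0$-ball around $(V_0,n_0,S_0)$. Put $K=\{|V|\le100\}$. The *escape time* $T_{\rm out}$ is the hitting time of $K\cap\{S\le0.185\}$.

The first theorem holds for all $D$ and $\tau_S$, including the values in [4].

**Theorem 1.** Let $\delta,\varepsilon>0$.

(a) Every open set that meets a compact invariant set of the noiseless model is almost surely visited at arbitrarily large times. In particular, the cell switches infinitely often between any coexisting attractors.

(b) $\mathbb E_xT=\infty$ for every $x$ with $S<S_*$. There is no stationary distribution.

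We therefore study probabilities and typical times. Pushing $S$ across the gap by a sustained force would have probability of order $e^{-C/(\delta\varepsilon)}$. In fact the two scales only add.

**Theorem 2.** There is $C$ such that for all small $\delta,\varepsilon$ and all $x\in K$,

$$\mathbb P_x\big(\ln T>C(\delta^{-1}+\varepsilon^{-1})\big)\le e^{-1/\delta-1/\varepsilon}.$$

Call a level *free* if the fast flow has an exponentially stable equilibrium or cycle with positive drift. Free levels form an open set containing $(S_*,S_0)$. Let $\Lambda'$ be the integral of $q$ over the levels in $[0,S_c]$ that are not free.

**Theorem 3.** Let $\delta\to0$ and $\varepsilon/\delta\to0$, that is, $D\to0$ and $D\tau_S\to\infty$. Let $x\in K$ have slow coordinate $s$.

(a) Fix $s\in[S_c,S_*)$. For any observation time $t$ with $\varepsilon t\to\infty$ and $\varepsilon\ln t\to0$,

$$\varepsilon\ln\mathbb P_x(T\le t)\ \longrightarrow\ -\int_s^{S_*}\frac{(V_++75)F'(V_+)-\sigma}{S_\infty(V_+)-S}\,dS .$$

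(b) For every $\eta>0$, uniformly for $s$ in compact subsets of $(0,S_*)$, and hence on the hidden attracting set,

$$\mathbb P_x\big(\Lambda-\eta\le\varepsilon\ln T\le\Lambda+\Lambda'+\eta\big)\to1 .$$

(c) For every $\eta>0$, $\mathbb P_x(T_{\rm out}\le e^{\eta/\varepsilon})\to1$ uniformly on $K$.

Since $\Lambda>0$, parts (b) and (c) prove that switching goes one way on exponentially long time intervals.

Below, $L=\delta\partial_V^2+f\cdot\nabla_z+\varepsilon h\partial_S$ is the generator.

### 3.1. Recurrence

**Lemma 3.** Suppose a hitting time $T'$ satisfies $\mathbb P_x(T'\le t_0)\ge p$ for all $x\in K$. Then for all $N\ge1$ and $x\in K$,

$$\mathbb P_x(T'>2N^5t_0)\le e^{-Np}+1/N .$$

*Proof.* Outside $K$ the drift $b$ points towards $K$. Comparison with Brownian motion shows that reaching $K$ takes longer than $t$ with probability at most $(|V|-100)_+/\sqrt{\pi\delta t}$. For a start in $K$, Itô's formula gives $\mathbb E(|V_{t_0}|-100)_+^2\le2\delta t_0$. So after a trial of length $t_0$, the wait for the next visit to $K$ exceeds $N^4t_0$ with probability at most $N^{-2}$. Apply the strong Markov property to $N$ trials. ∎

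*Proof of Theorem 1.* (a) We steer the voltage and let the gates relax, as in [6]. By Girsanov's theorem, $V$ stays with positive probability in any tube around a continuous path from its initial value.

Take a bounded backward orbit ending in the given open set. Let the path join the voltage of this orbit within unit time and follow it up to time $t_0$. The errors in $n$ and $S$ are at most $e^{-\min(\sigma,\varepsilon)(t_0-1)}$ plus the width of the tube. So for large $t_0$, the point $X_{t_0}$ lies in the open set with positive probability.

This probability is lower semicontinuous in $x$, hence bounded below on $K$. The set $K$ is reached almost surely from every point. Lemma 3 and the Markov property give (a).

(b) The cause is the absence of a leak current. Put $M=\exp(10n/\sigma+4S/\varepsilon)$, which lies in a bounded interval $[1,M_0]$, and $\xi=-U/M$. Then

$$d\xi=-M^{-1}\big[3.6m_\infty(25-V)-U(0.2p_\infty+10n_\infty+4S_\infty)\big]dt-M^{-1}\sqrt{2\delta}\,dB_t .$$

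For $\xi>0$ we have $U\le-\xi$, so the drift is $O(e^{-\xi/13})$. Let $\varphi=0$ on $(-\infty,k]$ and $\varphi'(\xi)=1-e^{-(\xi-k)/20}$ beyond $k$. For large $k$ and $\xi>k$,

$$L\varphi\ge\frac{\delta}{20M_0^2}e^{-(\xi-k)/20}-Ce^{-\xi/13}>0 .$$

Both $L\varphi$ and the diffusion coefficient of $\varphi(\xi_t)$ are bounded.

Start with $\xi_0>k$. If the time to reach $\xi=k$ had finite mean, optional stopping would give $0=\varphi(k)\ge\varphi(\xi_0)>0$. So its mean is infinite. From any $x$ with $S<S_*$, a rapid fall of $V$ reaches $\{\xi>k\}$ before $T$ with positive probability. Hence $\mathbb E_xT=\infty$.

Under a stationary law, $(\varphi(\xi_t)-\varphi(\xi_0))/t$ and its martingale part tend to zero in probability. So $L\varphi$ has mean zero, and $\{\xi>k\}$ has measure zero. This is impossible, because every starting point gives this set positive probability at time 1. ∎

### 3.2. Paths that return

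From now on $\delta,\varepsilon\le1$, and constants do not depend on them.

**Lemma 4.** Let $\bar V:[0,t]\to[-100,100]$ be Lipschitz, and let $\bar n,\bar S$ solve their equations driven by $\bar V$. Put $\beta=d\bar V/dt-b(\bar X)$. If $X$ starts at $\bar X_0$, then

$$\mathbb P\big(|X_t-\bar X_t|\le3\sqrt\delta\big)\ge\exp\Big(-C(1+t)-\delta^{-1}\int_0^t\beta^2\Big).$$

*Proof.* Let $\mathbb Q$ be the law with $b$ replaced by $d\bar V/dt-(V-\bar V)$. Under $\mathbb Q$, the difference $V-\bar V$ is an Ornstein–Uhlenbeck process of variance at most $\delta$. The gates are averages of 1-Lipschitz functions of past voltages, so $\mathbb E_{\mathbb Q}|X-\bar X|^2\le3\delta$ at all times. The event $E$ in the statement thus has $\mathbb Q(E)\ge1/2$.

The change of drift is $\beta+O(|X-\bar X|)$. By Girsanov's theorem, the relative entropy $\mathcal H$ of $\mathbb Q$ with respect to $\mathbb P$ is at most $(2\delta)^{-1}\int\beta^2+Ct$. Now use the entropy inequality $\mathbb Q(E)\ln(1/\mathbb P(E))\le\mathcal H+\ln2$. ∎

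In particular, from $K$ we can reach any fixed neighbourhood of a fast equilibrium or cycle, or of a point $(v,n_\infty(v))$ with $|v|\le80$, in bounded time and with probability at least $e^{-C/\delta}$. We call this a *jump*. It changes $S$ by $O(\varepsilon)$.

**Descent.** For $S\ge0.1849$ we have $b>0$ at $V=-80$ and $b<0$ at $V=-55$, and $h<-0.06$ between these lines. Jump into this strip. In each unit of time, with probability $1-o(1)$ as $\delta,\varepsilon\to0$, the process stays close to the fast flow, ends in the strip and lowers $S$ by at least $0.05\varepsilon$. Hence, uniformly on $K$,

$$\mathbb P_x(T_{\rm out}\le C/\varepsilon)\ge\exp\big(-C/\delta-o(1)/\varepsilon\big). \tag{7}$$

Together with Lemma 3, this proves Theorem 3(c).

*Proof of Theorem 2.* By (7), we may first bring $S$ down to at most $0.185$. Let $d\bar V/dt=V_+(\bar S)-\bar V$ until $\bar S=S_0$. Then $|\bar z-z_+(\bar S)|\le C(e^{-t/2}+\varepsilon)$. Since the drift of $z_+$ exceeds $0.3$, this stage lasts at most $C/\varepsilon$.

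As $b$ vanishes at $z_+$, we have $|\beta|\le C(e^{-t/2}+\varepsilon)$, and so $\int\beta^2\le C$. Finish with a jump to $(V_0,n_0)$. Lemma 4 gives

$$\mathbb P_x(T\le C/\varepsilon)\ge p:=e^{-C(1/\delta+1/\varepsilon)}\quad\text{on }K .$$

Apply Lemma 3 with $N=\lceil p^{-2}\rceil$. ∎

For the rest of this section we work in the limit of Theorem 3. Let $\tilde q=0$ at free levels and $\tilde q=q$ elsewhere.

**Lemma 5.** For each $\eta>0$ there is $C$ such that eventually, for all $x\in K$ with $s\le S_*$,

$$\mathbb P_x(T\le C/\varepsilon)\ge\exp\Big(-\frac1\varepsilon\Big[\int_s^{S_*}\tilde q\,dS+\eta\Big]\Big).$$

*Proof.* We show that each level $s'<S_0$ has a neighbourhood within which $S$ can be raised by $\Delta$ in time $O(1/\varepsilon)$, with probability at least

$$\exp\big(-(\tilde q(s')+\eta)\Delta/\varepsilon-C/\delta\big). \tag{8}$$

*Suppose $s'$ is free.* Choose a small neighbourhood $N$ of the stable orbit and a large $t_1$. The time-$t_1$ fast flow maps $\bar N$ into $N$, and $\int_0^{t_1}h>0$ for all starting points in $\bar N$. These properties persist at nearby levels, and under the noise with probability $1-o(1)$. One jump and $O(1/\varepsilon)$ such blocks give (8).

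*Suppose $s'$ is not free.* Then the Jacobian $J$ at $z_+(s')$ has trace $\lambda\ge0$ and positive determinant, so $e^{-Jt}$ is bounded for $t\ge0$. Apply Lemma 4 with $d\bar V/dt=V_+(\bar S)-\bar V$ for a time $2\ln(1/\delta)$. With probability at least $e^{-C/\delta}$, this brings

$$\Xi=\big(z-z_+(S)\big)/\sqrt\delta$$

into the disc of radius 4, and it changes $S$ by $o(1)$.

Since $\varepsilon/\sqrt\delta\to0$, on bounded time intervals $\Xi$ is close in probability to the linear process $e^{Jt}(\Xi_0+G_t)$. The error tends to zero, uniformly for $|\Xi_0|\le4$, as $\delta\to0$ and the initial level tends to $s'$. Here $G_t$ is a centred Gaussian vector with covariance

$$\Sigma_t=2\int_0^te^{-Jr}e_1e_1^{\top}e^{-J^{\top}r}\,dr .$$

As $n_\infty'\ne0$, the vectors $e_1$ and $Je_1$ are independent. Thus $0<\Sigma_1\le\Sigma_t\le CtI$ for $t\ge1$, and the density of $G_t$ is at least $1/(Ct)$ on any fixed bounded set. The image of the unit disc under $e^{-Jt}$ is bounded and has area $\pi e^{-\lambda t}$. So the linear process is in the unit disc at time $t$ with probability at least $e^{-\lambda t}/(Ct)$.

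Given $\eta'>0$, fix a large $t_1$. With probability at least $e^{-(\lambda+\eta')t_1}$, a block of length $t_1$ ends with $|\Xi|\le4$ and raises $S$ by at least $\varepsilon t_1\big(h(z_+,s')-\eta'\big)$. Iteration gives (8).

Finally, $\tilde q$ is bounded and upper semicontinuous. So $[0,S_0-r_0/2]$ has a tagged partition subordinate to these neighbourhoods whose Riemann sums, over every subinterval, exceed the integral of $\tilde q$ by at most $\eta$. Multiply the bounds (8) and finish with a jump to $(V_0,n_0)$. The finitely many terms $C/\delta$ are $o(1/\varepsilon)$, and $\eta$ was arbitrary. ∎

### 3.3. No path does better

Put $\Lambda(s)=\int_{\max(s,S_c)}^{S_*}q\,dS$.

**Lemma 6.** For each $\eta>0$, eventually, for all $t>0$,

$$\mathbb P_x(T\le t)\le e^{-(\Lambda(s)-\eta)/\varepsilon}+t\,e^{-(\Lambda-\eta)/\varepsilon}.$$

This is uniform for $x\in K$ with $s$ in a compact subset of $[0,S_*)$.

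*Proof.* Fix $S_c<a<a_1<a_2<S_*$ with $a_2>s$, and a small $\nu>0$. We construct a positive function $G$ with $LG\le0$ for $a\le S\le a_2$.

Put $\kappa=(1-2\nu)q$ and $\theta=(1-\nu)\lambda$. Take $W$ from Lemma 2(i), and $w_0$ so small that its inequality holds on $\{W\le2w_0\}$.

The levels in $[a,a_2]$ are blocked, so Lemma 2(ii) applies to $\{|V|\le100,\ W\ge w_0/2\}$. A partition of unity in $S$ gives a smooth $\Psi(z,S)$ with $f\cdot\nabla_z\Psi+h<0$ on $\{|V|\le100,\ W\ge w_0\}$.

Let $\psi(V)$ be smooth, even and convex, with $\psi=0$ for $|V|\le80$ and $|\psi'|=1$ for $|V|\ge90$. Let $\chi_0(V)$ be a cutoff equal to 1 for $|V|\le90$ and to 0 for $|V|\ge100$. We have

$$b\operatorname{sign}V\le-20a\qquad\text{if }|V|\ge80\text{ and }S\ge a. \tag{9}$$

So for large $C_0$, the function $g=\kappa\chi_0\Psi+C_0\psi$ has bounded first and second derivatives and satisfies

$$f\cdot\nabla_zg+\kappa h\le-\gamma_1<0\quad\text{on }\{W\ge w_0\}.$$

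Choose $\chi$ with $\chi(w)=w$ for $w\le w_0$, constant for $w\ge2w_0$, and such that $\chi'\in[0,1]$ is the square of a smooth function. Then $|\chi''|\le C\sqrt{\chi'}$. Define

$$G=\exp\Big(\frac{\Theta(S)}\varepsilon+g-\frac{\chi(W)}\delta\Big),\qquad\Theta(S)=\int_a^S\kappa .$$

Direct differentiation gives

$$\frac{LG}G=\kappa h+f\cdot\nabla_zg-\frac{\chi'}\delta\big(f\cdot\nabla_zW-\chi'W_V^2\big)-\chi'\theta-\chi''W_V^2-2\chi'W_Vg_V+O\Big(\delta+\frac\varepsilon\delta\Big).$$

At $z_+$ we have $\kappa h-\theta=-\nu\lambda$. So on $\{W\le w_0\}$ the right side is at most

$$-\nu\lambda+C|z-z_+|-\gamma|z-z_+|^2/\delta+o(1)\le-\nu\lambda+o(1).$$

On $\{W\ge w_0\}$ it is at most

$$-\gamma_1-\chi'/(C\delta)+C\sqrt{\chi'}+o(1)\le-\gamma_1+o(1).$$

Thus $LG\le0$.

Let $\chi_1(S)$ increase smoothly from 0 at $a$ to 1 at $a_1$. Then $L(\chi_1G)\le\varepsilon h\chi_1'G$. The right side is positive only if $S_\infty(V)>a$, which bounds $V$ from below. Hence

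$$L(\chi_1G)\le Ce^{\Theta(a_1)/\varepsilon}e^{C_0V}\qquad\text{for }S\le a_2 .$$

For $V\ge100$ we have $b\le-3(V-25)$. This gives $Le^{C_0V}\le C-e^{C_0V}$ everywhere, so $\sup_t\mathbb E_xe^{C_0V_t}\le C$.

Stop when $S$ first equals $a_2$, which happens before $T$. At that moment $G\ge e^{\Theta(a_2)/\varepsilon-C/\delta}$. Itô's formula, localization and Fatou's lemma give

$$e^{\Theta(a_2)/\varepsilon-C/\delta}\,\mathbb P_x(T\le t)\le Ce^{\Theta(\max(s,a))/\varepsilon}+Ct\,e^{\Theta(a_1)/\varepsilon}.$$

Since $1/\delta=o(1/\varepsilon)$, it remains to take $a_1$ near $S_c$, $a_2$ near $S_*$ and $\nu$ small. ∎

*Proof of Theorem 3.* Part (c) was proved after (7). Part (a) follows from Lemmas 5 and 6, since $\tilde q\le q$ and $\Lambda(s)\le\Lambda$. The lower bound in (b) follows from Lemma 6, since $\Lambda(s)>0$.

For the upper bound in (b) we must exclude the long excursions found in Theorem 1. Take $a>0$ with $3a<s$ and $6a<S_\infty(-90)$, and let $T_a$ be the first time $S=a$. For any $k>0$ put

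$$G=\exp(-kS/\varepsilon+C_0\psi),\qquad 20aC_0=k+1 .$$

On $a\le S\le3a$ we have $LG/G=-kh+C_0\psi'b+O(\delta)\le0$. Indeed, $h\ge3a$ for $V\ge-90$, and (9) applies for $|V|\ge80$. Also by (9), $Le^{C_0\psi}\le C-\frac12e^{C_0\psi}$ for $S\ge a$. So $\mathbb E_x[e^{C_0\psi(V_t)};\,t<T_a]\le C$.

Multiply $G$ by a cutoff equal to 1 for $S\le2a$ and to 0 for $S\ge3a$. The argument at the end of Lemma 6 gives

$$\mathbb P_x(T_a\le t)\le Ct\,e^{-ka/\varepsilon}. \tag{10}$$

By (7) and Lemma 5, a trial of length $C/\varepsilon$ from any point of $K$ produces a return with probability at least $e^{-(\Lambda+\Lambda'+\eta/2)/\varepsilon}$. After a trial, wait until the process is in $K$ or $T_a$ has occurred. By (9) and the moment bound in Lemma 3, this wait has mean at most $C/\varepsilon$. Therefore

$$\mathbb E_x\min(T,T_a)\le C\varepsilon^{-1}e^{(\Lambda+\Lambda'+\eta/2)/\varepsilon}.$$

Markov's inequality and (10), with $ka>\Lambda+\Lambda'+\eta$, complete the proof. ∎

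## 4. Conclusion

Voltage noise alone always brings the cell back to its rare silent state, so the absence of switching reported in [4] is an effect of finite observation time. The separation in $S$ does not create an Arrhenius barrier that grows with $\tau_S$, because the cell can cross the gap along the unstable depolarized branch. Staying on that branch has a cost set by its expansion rate. For $D\to0$ and $D\tau_S\to\infty$, this cost is the exact exponent of the return probability, and it makes return exponentially slower than escape.

Three points are not settled here.

- The bounds on the typical return time in Theorem 3(b) coincide if $\Lambda'=0$. This holds if a stable depolarized or spiking state with positive drift exists at almost every level below $S_c$, as in the usual square-wave bifurcation diagram. We have not proved that diagram.
- The Proposition does not decide whether the hidden regime bursts or spikes tonically for very large $\tau_S$.
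- Theorems 2 and 3 are asymptotic and give no error bound at $\tau_S=35$ s.
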